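\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\mb}[1]{{\boldsymbol #1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Div}{div}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}

\numberwithin{equation}{section}

\title{A Short Proof that the Least Action Admissibility Principle\\ Prefers the Two Shock Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper gives an elementary proof of a theorem of Gimperlein, Grinfeld, Knops and Slemrod on the Riemann problem for the two-dimensional isentropic Euler equations: the two shock solution has lower action than each of the convex integration solutions of Chiodaroli and Kreml. The original proof, for the pressure $p(\rho)=\rho^2$, relies on computer algebra. Ours uses one identity for the shock speeds together with Jensen's inequality. It applies to $p(\rho)=\rho^\gamma$ for every $\gamma\geq1$, and so also proves the conjecture of these authors for $\gamma\in[1,3]$.
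\end{abstract}

\section*{Introduction}

Since Maupertuis and Euler, the action has served to distinguish the motion of a mechanical system from the motions which might have occurred. For a compressible fluid such a distinction is needed even after the balance laws have been imposed. De Lellis and Sz\'ekelyhidi \cite{DS} found by convex integration that a single initial state can give rise to infinitely many weak solutions of the Euler equations, all of them \emph{entropic}, i.e.~consistent with the energy inequality.

For a fluid with density $\rho$, velocity $\mb v$ and specific internal energy $\epsilon(\rho)$, the Lagrangian and the action in a domain $\Omega$ are
\[
L=\frac12\rho|\mb v|^2-\rho\epsilon(\rho),\qquad
A(\rho,\mb v)=\int_0^T\!\!\int_\Omega L\dd\mb x\dd t .
\]
The \emph{least action admissibility principle} (LAAP) of Gimperlein, Grinfeld, Knops and Slemrod \cite{GGKS} rejects an entropic solution whenever another one with the same data has lower action.

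The principal test case in \cite{GGKS} is the Riemann problem with pressure $p(\rho)=\rho^\gamma$ whose classical solution consists of two shocks. Chiodaroli and Kreml \cite{CK}, building on \cite{CDK}, had constructed infinitely many further entropic solutions of this problem, and had shown that Dafermos's entropy rate criterion \cite{Daf} can favour them. In contrast, LAAP prefers the two shock solution. This is proved in \cite[Theorem 5]{GGKS} when the intermediate densities of the two solutions are close, and in the global result \cite[Theorem 6]{GGKS} without that restriction when $\gamma=2$. The proof of the global result uses Maple to write the difference of the actions as a rational function, factorizes its numerator of degree six, and follows the roots of the remaining quartic under a deformation. The extension to $\gamma\in[1,3]$ is conjectured there on numerical grounds.

The same proof underlies the global result for the action rate criteria of \cite{GGKS2}, again for $\gamma=2$. More recently Gimperlein \cite{Gim} has expressed the difference of the actions, for general piecewise constant fans, as an integral in the similarity variable, and has split it into kinetic and internal parts. We start from the same integral. Markfelder and Pellhammer have shown that the classical solution can lose the comparison if other competitors are admitted \cite{MP1}, or if the tangential velocity has an initial jump \cite{MP2}.

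Here we prove the global result for all $\gamma\geq1$ without solving the Rankine--Hugoniot conditions. Apart from a tangential term, the Lagrangian is half the normal momentum flux minus a convex function of the density. We show that a convex integration solution has the larger integrated momentum flux, and that this forces its wedge to contain the wedge between the two shocks. Its density is then an average of the two shock density, and Jensen's inequality completes the comparison. The tools are classical. Our formula for the momentum flux is a self-similar form of the virial identity (compare Sideris \cite{Sid}), and we factorize it in the way one computes a third divided difference.

Three sections follow. Section 1 records the equations. Section 2 describes the solutions to be compared. Section 3 states and proves the theorem. No result of \cite{GGKS} is used.

\section{The isentropic compressible Euler system}

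For $(t,\mb x)\in[0,\infty)\times\R^2$ the density $\rho>0$ and the velocity $\mb v$ satisfy
\begin{equation}\label{euler}
\partial_t\rho+\Div(\rho\mb v)=0,\qquad
\partial_t(\rho\mb v)+\Div\big(\rho\,\mb v\otimes\mb v+p(\rho)\Id\big)=0,
\end{equation}
where $p(\rho)=\rho^\gamma$ and $\gamma\geq1$. The internal energy obeys $\epsilon'(\rho)=p(\rho)/\rho^2$. A weak solution is entropic if, as distributions,
\begin{equation}\label{energy}
\partial_t\Big(\frac12\rho|\mb v|^2+\rho\epsilon(\rho)\Big)
+\Div\Big[\Big(\frac12\rho|\mb v|^2+\rho\epsilon(\rho)+p(\rho)\Big)\mb v\Big]\leq0 .
\end{equation}
We shall use the two functions
\begin{equation}\label{Fh}
F(\rho,j)=\frac{j^2}{\rho}+p(\rho),\qquad h(\rho)=\frac12p(\rho)+\rho\epsilon(\rho).
\end{equation}
Both are convex for $\rho>0$, because $j^2/\rho$ and $p$ are convex and $(\rho\epsilon)''=p'/\rho>0$.

\section{Convex integration and the Riemann problem}

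The initial state is the constant $(\rho_-,\mb v_-)$ for $x_2<0$ and the constant $(\rho_+,\mb v_+)$ for $x_2>0$, where
\begin{equation}\label{data}
\mb v_\pm=(a,v_\pm),\qquad
v_--v_+>\sqrt{\frac{(\rho_+-\rho_-)(p(\rho_+)-p(\rho_-))}{\rho_+\rho_-}} .
\end{equation}
These are exactly the data of \cite[Theorem 1]{CK}. In \cite{GGKS} the tangential velocity is $a=0$, and the inequality appears in squared form as the necessary condition (5.1) for the two shock solution to exist.

Throughout, $j$ denotes the $x_2$-component of the momentum and $\Pi$ its flux in the $x_2$-direction. In particular, $j_\pm=\rho_\pm v_\pm$ and $\Pi_\pm=F(\rho_\pm,j_\pm)$. We put $\xi=x_2/t$.

\medskip

(i) The \emph{two shock solution} $(\rho^s,\mb v^s)$ is the classical entropic solution \cite[Lemmas 2.3, 2.4]{CK}. It equals a constant state $(\rho_m,(a,v_m))$ for $\sigma_-<\xi<\sigma_+$, and the respective initial state on either side. Here
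\[
\rho_m>\rho_\pm,\qquad \sigma_-<\sigma_+,\qquad
\sigma_\pm=v_\pm\pm\sqrt{\frac{\rho_m}{\rho_\pm}\,\frac{p(\rho_m)-p(\rho_\pm)}{\rho_m-\rho_\pm}} .
\]
Since $p$ is convex, the shock speeds satisfy the Lax inequalities
\begin{equation}\label{lax}
\sigma_-<v_--\sqrt{p'(\rho_-)},\qquad \sigma_+>v_++\sqrt{p'(\rho_+)} .
\end{equation}
With $j_m=\rho_mv_m$ and $\Pi_m=F(\rho_m,j_m)$, the Rankine--Hugoniot conditions $[j]=\sigma[\rho]$ and $[\Pi]=\sigma[j]$ become
\begin{equation}\label{RHs}
j_m-j_\pm=\sigma_\pm(\rho_m-\rho_\pm),\qquad
\Pi_m-\Pi_\pm=\sigma_\pm^2(\rho_m-\rho_\pm).
\end{equation}

(ii) A \emph{fan sub-solution} \cite{CDK,CK} equals the respective initial state on either side of a wedge $P_1=\{\nu_-<\xi<\nu_+\}$, where $\nu_-<\nu_+$. In $P_1$ it has constant density $\rho_1>0$ and constant velocity $\mb v_1=(\alpha,\beta)$. It is required to solve \eqref{euler} in the sense of distributions when $\mb v\otimes\mb v$ is replaced in $P_1$ by $\mb u_1+\frac C2\Id$. Here $C$ is a constant and $\mb u_1$ is a constant symmetric trace-free matrix such that
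\begin{equation}\label{sub}
\mb u_1+\frac C2\Id-\mb v_1\otimes\mb v_1\quad\hbox{is positive definite.}
\end{equation}
Let $\epsilon_1>0$ be the $(2,2)$ entry of this matrix and $\epsilon_2>0$ its $(1,1)$ entry. In $P_1$ we then have
\begin{equation}\label{C}
C=\alpha^2+\beta^2+\epsilon_1+\epsilon_2,\qquad j_1=\rho_1\beta,\qquad
\Pi_1=F(\rho_1,j_1)+\rho_1\epsilon_1 ,
\end{equation}
and the Rankine--Hugoniot conditions give
\begin{equation}\label{RHf}
j_1-j_\pm=\nu_\pm(\rho_1-\rho_\pm),\qquad
\Pi_1-\Pi_\pm=\nu_\pm^2(\rho_1-\rho_\pm).
\end{equation}
The jump condition for tangential momentum, less $a$ times that for mass, reads $\nu_\pm\rho_1(\alpha-a)=\rho_1(\mb u_1)_{12}-aj_1$. Since $\nu_-\neq\nu_+$, it follows that $\alpha=a$.

\medskip

(iii) A \emph{convex integration solution} is an entropic weak solution $(\rho,\mb v)$ which, for some fan sub-solution, equals the initial states on either side of $P_1$ and satisfies
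\begin{equation}\label{ci}
\rho=\rho_1,\qquad |\mb v|^2=C\qquad\hbox{a.e.~in }P_1 .
\end{equation}
All the solutions constructed in \cite[Theorem 1]{CK} are of this form; see \cite[Proposition 3.1 and Lemma 3.2]{CK}. We need nothing else about their construction.

\medskip

As in \cite{GGKS}, we fix $T>0$ and compute the action in a box $\Omega=(-L_3,L_3)\times(\ell_1,\ell_2)$, where $(\ell_1,\ell_2)$ contains $\nu_\pm t$ and $\sigma_\pm t$ for $0\leq t\leq T$.

\section{Global result for $p(\rho)=\rho^\gamma$}

The case $\gamma=2$ of the following theorem is \cite[Theorem 6]{GGKS}. The theorem also contains the local result \cite[Theorem 5]{GGKS}.

\begin{theo}\label{main}
Let $\gamma\geq1$ and let the Riemann data satisfy \eqref{data}. Then every convex integration solution $(\rho,\mb v)$, whatever its parameters $\rho_1$ and $\epsilon_2>0$, satisfies
\[
A(\rho^s,\mb v^s)<A(\rho,\mb v)\qquad\hbox{for every }T>0 .
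\]
Hence LAAP rejects all convex integration solutions. In the class formed by these solutions and the two shock solution, it selects the two shock solution alone.
\end{theo}

We regard the density, normal momentum and normal momentum flux as step functions of $\xi$. They are denoted by $(\bar\rho,\bar j,\bar\Pi)$ for the fan sub-solution and by $(\rho^s,j^s,\Pi^s)$ for the two shock solution. Set
\[
K=\int_\R(\bar\Pi-\Pi^s)\dd\xi .
\]
The first step is to factorize $K$.

\begin{prop}\label{identity}
We have
\begin{equation}\label{cons}
\int_\R(\bar\rho-\rho^s)\dd\xi=\int_\R(\bar j-j^s)\dd\xi=0
\end{equation}
and, for either choice of sign,
\begin{align}
K&=(\rho_1-\rho_\pm)(\nu_+-\nu_-)(\nu_\pm-\sigma_-)(\nu_\pm-\sigma_+),\label{K1}\\
K&=(\rho_m-\rho_\pm)(\sigma_+-\sigma_-)(\sigma_\pm-\nu_-)(\nu_+-\sigma_\pm).\label{K2}
\end{align}
\end{prop}

\begin{proof}
For a polynomial $f(\xi)$ put
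\[
\Lambda(f)=(\rho_1-\rho_+)f(\nu_+)-(\rho_1-\rho_-)f(\nu_-)
-(\rho_m-\rho_+)f(\sigma_+)+(\rho_m-\rho_-)f(\sigma_-).
\]
Let $g$ stand for $\rho$, $j$ or $\Pi$ according as $k=0$, $1$ or $2$. By \eqref{RHs} and \eqref{RHf},
\begin{align*}
\Lambda(\xi^k)&=(g_1-g_+)-(g_1-g_-)-(g_m-g_+)+(g_m-g_-)=0,\\
\Lambda(\xi^{k+1})&=(g_1-g_+)\nu_+-(g_1-g_-)\nu_--(g_m-g_+)\sigma_++(g_m-g_-)\sigma_-
=\int_\R(\bar g-g^s)\dd\xi .
\end{align*}
This proves \eqref{cons} and shows that $K=\Lambda(f)$ for every monic cubic $f$. Taking three of the four speeds $\nu_\pm,\sigma_\pm$ as the roots of $f$ gives \eqref{K1} and \eqref{K2}.
\end{proof}

The convexity of $F$ now determines the sign of $K$.

\begin{prop}\label{nested}
We have $K>0$ and $\nu_-<\sigma_-<\sigma_+<\nu_+$.
\end{prop}

\begin{proof}
Since $\rho_m>\rho_\pm$, the second assertion follows from the first by \eqref{K2}.

Suppose that $\nu_-<\sigma_-$. By \eqref{C}, and because $F$ lies above its tangent plane at $(\rho_-,j_-)$,
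\[
\Pi_1>F(\rho_1,j_1)\geq\Pi_-+\big(p'(\rho_-)-v_-^2\big)(\rho_1-\rho_-)+2v_-(j_1-j_-).
\]
On substituting \eqref{RHf} we obtain
\[
(\rho_1-\rho_-)\big[(\nu_--v_-)^2-p'(\rho_-)\big]>0 .
\]
The square bracket is positive by \eqref{lax}. Hence $\rho_1>\rho_-$, and \eqref{K1} gives $K>0$. If $\nu_+>\sigma_+$, the same argument applies with the subscript $+$ in place of $-$.

Otherwise $(\nu_-,\nu_+)\subset(\sigma_-,\sigma_+)$. The two sets of step functions then agree outside $(\sigma_-,\sigma_+)$, so by \eqref{cons} the mean of $(\bar\rho,\bar j)$ over this interval is $(\rho_m,j_m)$. By \eqref{C} and Jensen's inequality,
\[
\int_{\sigma_-}^{\sigma_+}\bar\Pi\dd\xi>\int_{\sigma_-}^{\sigma_+}F(\bar\rho,\bar j)\dd\xi
\geq(\sigma_+-\sigma_-)F(\rho_m,j_m)=\int_{\sigma_-}^{\sigma_+}\Pi^s\dd\xi ,
\]
and again $K>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{Fh}, \eqref{C}, \eqref{ci} and $\alpha=a$, the Lagrangians of the two shock solution and of the convex integration solution are, almost everywhere,
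\[
L^s=\frac12\Pi^s-h(\rho^s)+\frac12a^2\rho^s,\qquad
L=\frac12\bar\Pi-h(\bar\rho)+\frac12a^2\bar\rho+\frac12\rho_1\epsilon_2\mathbf 1_{P_1}.
\]
By Proposition \ref{nested}, the two solutions agree outside $P_1$. We integrate $L-L^s$, using $\mathrm dx_2=t\dd\xi$. The terms in $a^2$ cancel by \eqref{cons}, and there remains
\begin{equation}\label{gap}
\frac{A(\rho,\mb v)-A(\rho^s,\mb v^s)}{L_3T^2}
=\frac K2+\int_{\nu_-}^{\nu_+}\big[h(\rho^s)-h(\rho_1)\big]\dd\xi
+\frac12\rho_1\epsilon_2(\nu_+-\nu_-).
\end{equation}
The first and last terms on the right are positive. By \eqref{cons} the mean of $\rho^s$ over $(\nu_-,\nu_+)$ is $\rho_1$, so the integral is non-negative by Jensen's inequality. This proves the inequality, and the assertions about LAAP follow from its definition.
\end{proof}

We note that the proof does not use the energy inequality \eqref{energy}, and that the pressure enters only through $p'>0$ and $p''\geq0$. The inequality between the actions therefore holds for every smooth pressure law with these two properties.

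\end{document}
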